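\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\underline}
\newcommand{\one}{1^{\otimes}}

\begin{document}

\title{A short proof of the light leaves theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Libedinsky's light leaves form a basis of the space of morphisms from a Bott--Samelson bimodule to the polynomial ring $R$. We prove this by a direct induction on the word, whose only tool is a left exact sequence with three terms. No Hom formula, localization, triangularity or dimension count is needed. We also give a short construction of the braid morphisms, so that no result on Soergel bimodules is quoted.
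\end{abstract}

\maketitle

\section{Introduction}

In 1992 Soergel \cite{S1} realized the Hecke algebra of a Coxeter system by means of bimodules over a polynomial ring $R$. His category is generated by the Bott--Samelson bimodules $\theta_{s_1}\cdots\theta_{s_n}$, and in \cite{S2} he computed the graded ranks of its morphism spaces.

In 2007 Libedinsky made these spaces explicit. He attached a binary tree of morphisms to each word, and proved that the leaves with target $R$, the \emph{light leaves}, are a basis of $\Hom(\theta_{s_1}\cdots\theta_{s_n},R)$ \cite[Th\'eor\`eme 5.1]{L1}. He obtains linear independence by evaluating the leaves on test elements, in an order that makes the resulting matrix triangular. Generation then comes from Soergel's rank formula.

Two other approaches have appeared since. Elias and Williamson \cite{EW} proved the analogous theorem for their diagrammatic category, using localization and an induction on diagrams. Abe \cite{A1} gave a proof for bimodules that avoids Soergel's formula and also covers representations that are not faithful. He decomposes the bimodules over the fraction field of $R$, keeps a triangularity argument, and determines the stalks before passing to morphisms. The recent extensions \cite{LMM,Sa} follow his method.

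The proof given here treats all the twisted bimodules $R_w$ together. For a bimodule $M$ and a simple reflection $s$, the spaces $\Hom(M\theta_s,R_w)$ and $\Hom(M\theta_s,R_{ws})$ are one and the same module $E$, and there is an exact sequence
\[
0\longrightarrow\Hom(M,R_w)\longrightarrow E\longrightarrow\Hom(M,R_{ws}).
\]
Suppose that $ws>w$. Of the four rules that make the tree grow, two express the inclusion of the left term in $E$. The other two provide preimages for a basis of the right term. So bases of the outer terms give a basis of $E$, and this is the whole induction.

Several ingredients are known. The spaces $\Hom(M,R_w)$ are Soergel's, and the sequence is an explicit form of the one that results by adjunction from his two-step filtration of $R_w\theta_s$ \cite{S2}. The statement for all $w$ is known too, in various forms \cite{L2,EW,A1}. For Weyl groups, H\"arterich \cite[\S8]{Ha} builds bases of the cohomology of Bott--Samelson fibres by a recursion that also pairs $w$ with $ws$; see also \cite{Sh}. What we have not found elsewhere is the observation that the leaves themselves split the sequence, so that nothing else is needed.

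Section 2 fixes the notation, and Section 3 establishes the exact sequence.

In Section 4 we construct the leaves. This requires a morphism for each braid relation. In \cite{L1} it is taken from Soergel's theory for dihedral groups; for more general representations see \cite{A1,A2}. As in \cite{L1} we factor it through a cyclic bimodule, but we find that bimodule directly in the nil Hecke ring of Kostant and Kumar \cite{KK}. (For another use of this ring in Soergel calculus, see \cite{HW}.)

In Section 5 we prove the theorem. The last two sections are consequences and play no part in its proof. Section 6 recovers the graded ranks and the bases between arbitrary Bott--Samelson bimodules, and Section 7 recovers the uniqueness of the braid morphisms.

\section{Bott--Samelson bimodules}

\subsection{}
Let $(W,\mathcal S)$ be a Coxeter system with length function $\ell$. For $s\in\mathcal S$ we write $ws>w$ when $\ell(ws)>\ell(w)$, and $ws<w$ otherwise. A \emph{reflection} is a conjugate of an element of $\mathcal S$. We use the following standard facts \cite[Ch.~IV and V]{B}. Reflections have odd length. For $s\ne r$ in $\mathcal S$, the product $sr$ has order $m(s,r)$, and $\langle s,r\rangle$ is dihedral, with length function the restriction of $\ell$. If $ws<w$, then braid moves transform any reduced expression of $w$ into one that ends in $s$.

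As in \cite{L1}, $k$ is a field of characteristic different from $2$ and $V$ is a finite dimensional \emph{reflection faithful} representation of $W$ over $k$. This means that $V$ is faithful, and that $w-1$ has rank one exactly when $w$ is a reflection. The same then holds for $V^*$. It follows that
\begin{equation}\label{hyp}
\text{distinct reflections fix distinct hyperplanes of }V^*.
\end{equation}
Indeed, otherwise their product would be a reflection of even length.

\subsection{}
Let $R=S(V^*)$, with $V^*$ in degree $2$. For $s\in\mathcal S$, choose an equation $x_s\in V^*$ of the hyperplane of $V$ fixed by $s$. Then $s(x_s)=-x_s$ and $R=R^s\oplus x_sR^s$, where $R^s$ is the ring of invariants. Define the Demazure operator by
\[
\partial_s(p_0+x_sp_1)=p_1\qquad(p_0,p_1\in R^s).
\]
We regard the elements of $R$ and of $W$ as operators on $R$. Thus $\partial_s\,p$ is a composite of operators, while $\partial_s(p)$ is a polynomial. In $\mathrm{End}_k(R)$ we have
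\begin{equation}\label{dem}
\partial_s^2=0,\qquad s=1-2x_s\partial_s,\qquad \partial_s\,p=s(p)\,\partial_s+\partial_s(p).
\end{equation}

\subsection{}
We write $MN$ for $M\otimes_RN$. The symbol $\Hom$ denotes morphisms of $R$-bimodules, of any degree. Put $\theta_s=R\otimes_{R^s}R$, so that $M\theta_s=M\otimes_{R^s}R$. For a word $\un t=(t_1,\dots,t_j)$ in $\mathcal S$, put
\[
\theta_{\un t}=\theta_{t_1}\cdots\theta_{t_j}=R\otimes_{R^{t_1}}R\otimes\cdots\otimes_{R^{t_j}}R.
\]
The empty word gives $R$. The degree zero part of $\theta_{\un t}$ is spanned by $\one=1\otimes\cdots\otimes1$.

For $w\in W$, let $R_w$ be the left module $R$ with right action $u\cdot p=u\,w(p)$. We have $R_vR_w\cong R_{vw}$. If $w=t_1\cdots t_j$, there is a bimodule morphism
\[
\beta:\theta_{\un t}\to R_w,\qquad
p_0\otimes\cdots\otimes p_j\mapsto p_0\;t_1(p_1)\;t_1t_2(p_2)\cdots w(p_j).
\]
We use the same letter $\beta$ for every word. Note that $\beta(\one)=1$.

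\section{Homomorphisms to $R_w$}

Fix a bimodule $M$ and elements $s\in\mathcal S$, $w\in W$. Let $E$ be the left $R$-module of left $R$-linear maps $\varphi:M\to R$ such that
\[
\varphi(up)=\varphi(u)\,w(p)\qquad(u\in M,\ p\in R^s).
\]
For $\varphi\in E$, set
\[
(\delta\varphi)(u)=\varphi(ux_s)-w(x_s)\,\varphi(u).
\]

\begin{lem}\label{seq}
\textup{(a)} For $y=w$ and for $y=ws$, the restriction $\psi\mapsto\psi(-\otimes1)$ is an isomorphism of left $R$-modules $\Hom(M\theta_s,R_y)\to E$.

\textup{(b)} The following sequence of left $R$-modules is exact:
\[
0\longrightarrow\Hom(M,R_w)\longrightarrow E\overset{\delta}{\longrightarrow}\Hom(M,R_{ws}).
\]
\end{lem}

\begin{proof}
Since $w$ and $ws$ agree on $R^s$, the module $E$ consists of the $(R,R^s)$-bimodule morphisms $M\to R_y$, for either value of $y$. So (a) is the universal property of $M\otimes_{R^s}R$.

As $R=R^s\oplus x_sR^s$, an element of $E$ lies in $\Hom(M,R_y)$ if and only if it commutes with the right action of $x_s$. For $y=w$ this says that $\ker\delta=\Hom(M,R_w)$. Next, $\delta\varphi\in E$, and $x_s^2\in R^s$ gives
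\[
(\delta\varphi)(ux_s)=w(x_s)^2\varphi(u)-w(x_s)\varphi(ux_s)=ws(x_s)\,(\delta\varphi)(u).
\]
Hence $\delta\varphi\in\Hom(M,R_{ws})$.
\end{proof}

\section{Construction of the leaves}

\subsection{}\label{braid}
For a word $\un t=(t_1,\dots,t_j)$, put $\partial_{\un t}=\partial_{t_1}\cdots\partial_{t_j}$. Since $\partial_t$ is $R^t$-linear, there is a bimodule morphism
\[
\Phi:\theta_{\un t}\to\mathrm{End}_k(R),\qquad
p_0\otimes\cdots\otimes p_j\mapsto p_0\,\partial_{t_1}\,p_1\cdots\partial_{t_j}\,p_j.
\]
It has degree $-2j$ and sends $\one$ to $\partial_{\un t}$.

Let $s\ne r$ be elements of $\mathcal S$ with $m=m(s,r)<\infty$. Let $\un\sigma=(s,r,s,\dots)$ and $\un\sigma'=(r,s,r,\dots)$ be the two alternating words of length $m$. Put $X=\theta_{\un\sigma}$ and $X'=\theta_{\un\sigma'}$.

\begin{prop}\label{exist}
There is a morphism $X\to X'$ of degree zero that sends $\one$ to $\one$. Moreover $\partial_{\un\sigma}\neq0$.
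\end{prop}

\begin{proof}
We first show that $\partial_{\un\sigma}$ generates the bimodule $D=\Phi(X)$. By \eqref{dem}, $D$ lies in the left $R$-span of $\partial_{\un\sigma}$ and of the $\partial_{\un t}$ with $\un t$ alternating of length less than $m$. So it is enough to see that, for $\un t$ alternating of length $j$ with $1\le j\le m$, the bimodule generated by $\partial_{\un t}$ contains the operators of all alternating words of length $j-1$.

For $j=1$ we have $\partial_t\,x_t+x_t\partial_t=1$. For $j\ge2$ and $\lambda\in V^*$, move $\lambda$ to the left using \eqref{dem}. The terms in which an inner letter is deleted vanish, which leaves
\[
\partial_{\un t}\,\lambda-(t_1\cdots t_j)(\lambda)\,\partial_{\un t}
=\partial_{t_1}(g\lambda)\;\partial_{t_2}\cdots\partial_{t_j}
+\partial_{t_j}(\lambda)\;\partial_{t_1}\cdots\partial_{t_{j-1}},
\]
where $g=t_2\cdots t_j$. The two coefficients on the right are linear forms in $\lambda$. Their kernels are the hyperplanes fixed by the reflections $g^{-1}t_1g$ and $t_j$. The product of these reflections is $(sr)^{\pm(j-1)}\ne1$, so the forms are linearly independent by \eqref{hyp}. Suitable choices of $\lambda$ therefore give each of the two operators of length $j-1$.

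Next, $D$ contains every $w\in\langle s,r\rangle$. Indeed, $\Phi(\theta_t)$ contains $1=\partial_t\,x_t+x_t\partial_t$ and $t=\partial_t\,x_t-x_t\partial_t$, and $w$ is the product of a subword of $\un\sigma$. In particular $\partial_{\un\sigma}\ne0$, and $D$ contains the sub-bimodule $Rw\cong R_w$.

On the other hand, $X'$ embeds in a direct sum of such bimodules $R_w$. To see this, tensor together the injections $\theta_t\to R\oplus R_t$, $p\otimes q\mapsto(pq,\,p\,t(q))$. Injectivity is preserved because all the factors are free on both sides.

Thus an element of the commutative ring $R\otimes_kR$ that kills $\partial_{\un\sigma}$ kills $D$, hence all these $R_w$, hence $X'$. So $\partial_{\un\sigma}\mapsto\one$ defines a bimodule morphism $D\to X'$, of degree $2m$. Compose it with $\Phi$.
\end{proof}

\begin{defn}
A \emph{braid morphism} is a morphism $f_{s,r}:X\to X'$ of degree zero with $f_{s,r}(\one)\ne0$, that is, with $f_{s,r}(\one)\in k^\times\one$.
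\end{defn}

\subsection{}
We check that this definition covers the morphisms used in \cite{L1}. The elements $1\otimes x_{t_1}^{e_1}\otimes\cdots\otimes x_{t_j}^{e_j}$, with $e_i\in\{0,1\}$, form a basis of the left module $\theta_{\un t}$. The one with all $e_i=1$ is called the \emph{normal element}. We write $N(u)$ for its coefficient in $u$. In \cite[\S4.3]{L1}, $f_{s,r}$ is the morphism of degree zero with $N(f_{s,r}(\xi))=1$, where $\xi$ is the normal element of $X$.

\begin{lem}\label{normal}
A morphism $f:X\to X'$ of degree zero is a braid morphism if and only if $N(f(\xi))\neq0$.
\end{lem}

\begin{proof}
We have $N(u)=\Phi(u)(1)$, as one sees on the basis. Hence $N(up)=\Phi(u)(p)$ for $p\in R$. The left linear map $N\circ f$ has degree $-2m$, so it kills every basis element other than $\xi$. Thus $N\circ f=cN$ with $c=N(f(\xi))\in k$. Write $f(\one)=c'\one$ and evaluate at $\one p$. This gives $c'\partial_{\un\sigma'}(p)=c\,\partial_{\un\sigma}(p)$ for all $p$. Both operators are nonzero by Proposition \ref{exist}, so $c\ne0$ if and only if $c'\ne0$.
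\end{proof}

So a morphism with the normalization of \cite{L1} exists, and it is a braid morphism. From now on we fix any braid morphisms $f_{s,r}$.

\subsection{}\label{leaves}
We now recall Libedinsky's tree \cite[\S\S4.4--4.6]{L1}. It uses the morphisms
\begin{align*}
m^s&:\theta_s\to R,& p\otimes q&\mapsto pq,\\
i^s_0&:\theta_s\theta_s\to R,& p\otimes q\otimes p'&\mapsto p\,\partial_s(q)\,p',\\
i^s_1&:\theta_s\theta_s\to\theta_s,& p\otimes q\otimes p'&\mapsto p\,\partial_s(q)\otimes p'.
\end{align*}

Fix a word $\un s=(s_1,\dots,s_n)$. Its \emph{leaves} are a family of $2^n$ morphisms $\theta_{\un s}\to\theta_{\un t}$, where the reduced word $\un t$ depends on the leaf. We say that the leaf \emph{ends at} the element of $W$ expressed by $\un t$.

For $n=0$ the only leaf is $\Id_R$. For $n\ge1$ put $s=s_n$. Each leaf $a:\theta_{s_1}\cdots\theta_{s_{n-1}}\to\theta_{\un t}$, ending at $y$ say, gives two leaves $a_0,a_1$ of $\un s$.
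\begin{itemize}
\item If $ys>y$, then
\[
a_0=a\otimes m^s,\qquad a_1=a\otimes\Id_{\theta_s}.
\]
\item If $ys<y$, choose braid moves leading from $\un t$ to a word $(\un t',s)$. Let $F_a:\theta_{\un t}\to\theta_{\un t'}\theta_s$ be the corresponding composite of braid morphisms tensored with identities. Then
\[
a_e=(\Id_{\theta_{\un t'}}\otimes i^s_e)\circ(F_a\,a\otimes\Id_{\theta_s})\qquad(e=0,1).
\]
We call this step a \emph{descent}.
\end{itemize}
In both cases $a_0$ ends at the shorter of $y$ and $ys$, and $a_1$ ends at the longer. All choices of braid moves are allowed.

Let $A_n(w)$ be the family of leaves of $\un s$ that end at $w$. The \emph{light leaves} are the members of $A_n(1)$, which is denoted $A'_n$ in \cite{L1}.

\section{The theorem and its proof}

\begin{thm}\label{main}
For every word $\un s=(s_1,\dots,s_n)$ and every $w\in W$, the morphisms $\beta a$ with $a\in A_n(w)$ form an $R$-basis of $\Hom(\theta_{\un s},R_w)$. In particular, the light leaves form an $R$-basis of $\Hom(\theta_{\un s},R)$.
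\end{thm}

The left and right actions of $R$ on $\Hom(\theta_{\un s},R_w)$ differ by the automorphism $w$, so the side does not matter. We work on the left.

\begin{proof}
We argue by induction on $n$, for all words at once. A morphism $\varphi:R\to R_w$ satisfies $p\,\varphi(1)=\varphi(1)\,w(p)$ for all $p\in R$. Since $R$ is a domain on which $W$ acts faithfully, $\varphi=0$ unless $w=1$. As $\Hom(R,R)=R\,\Id$, this settles the case $n=0$.

Let $n\ge1$, $s=s_n$ and $M=\theta_{s_1}\cdots\theta_{s_{n-1}}$. Fix $w$ with $ws>w$. We prove the statement for $w$ and $ws$ together, which is enough. Let $a$ run over $A_{n-1}(w)$ and $b$ over $A_{n-1}(ws)$. Then $A_n(w)$ consists of the $a_0$ and the $b_0$, while $A_n(ws)$ consists of the $a_1$ and the $b_1$.

\smallskip
\emph{Step 1: restriction to $M\otimes1$.} Write $F_b:\theta_{\un t}\to\theta_{\un t'}\theta_s$, so that $\un t'$ expresses $w$. Define
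\[
\pi:\theta_{\un t'}\otimes_{R^s}R\to R,\qquad \pi(v\otimes q)=\beta(v)\,w(\partial_s(q)).
\]
For $u\in M$ and for both $e=0$ and $e=1$, the definitions give
\[
\beta a_e(u\otimes1)=\beta a(u),\qquad \beta b_e(u\otimes1)=\pi F_b\,b(u).
\]
By Lemma \ref{seq}(a), it remains to show that the $\beta a$ and the $\pi F_b\,b$ together form a basis of $E$.

\smallskip
\emph{Step 2: $\beta F_b=c_b\,\beta$ with $c_b\in k^\times$.} The word $\un t$ is a reduced expression of $ws$, of length less than $n$. Its only leaf ending at $ws$ is the identity, because the length has to rise at every step. By induction $\Hom(\theta_{\un t},R_{ws})=R\beta$, so $\beta F_b=c_b\,\beta$ for some $c_b\in R$. Evaluating at $\one$ shows that $c_b\in k^\times$.

\smallskip
\emph{Step 3: the exact sequence.} For $q\in R$ we have $\partial_s(qx_s)-x_s\partial_s(q)=s(q)$. Therefore
\[
\pi(v\otimes qx_s)-w(x_s)\,\pi(v\otimes q)=\beta(v)\,ws(q)=\beta(v\otimes q).
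\]
Since $F_b\,b$ is a bimodule morphism, this gives
\[
\delta(\pi F_b\,b)=\beta F_b\,b=c_b\,\beta b.
\]
Now consider the sequence of Lemma \ref{seq}(b). By induction the $\beta a$ are a basis of $\ker\delta=\Hom(M,R_w)$, and the $c_b\,\beta b$ are a basis of $\Hom(M,R_{ws})$. So we have a basis of the kernel of $\delta$, together with preimages of a basis of its target. These form a basis of $E$.
\end{proof}

\begin{rem}
Faithfulness of $V$ enters this proof only at $n=0$. The condition on reflections was needed only for the braid morphisms, through \eqref{hyp}.
\end{rem}

\section{Ranks and bases in the general case}

Soergel's rank formula for $\Hom(\theta_{\un s},R_w)$, which is an input in \cite{L1}, now follows from the theorem. Let $(T_w)$ be the standard basis of the Hecke algebra, with $T_s^2=q+(q-1)T_s$. We shift gradings by $M(i)_j=M_{i+j}$.

\begin{cor}
Let $\sum_dn_dq^d$ be the coefficient of $T_w$ in the product $(1+T_{s_1})\cdots(1+T_{s_n})$. Then $\Hom(\theta_{\un s},R_w)\cong\bigoplus_dR(2d)^{\oplus n_d}$ as graded $R$-modules.
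\end{cor}

\begin{proof}
A leaf built with $d$ descents has degree $-2d$. The product $T_y(1+T_s)$ equals $T_y+T_{ys}$ if $ys>y$, and $q(T_y+T_{ys})$ otherwise. So $n_d$ counts the leaves in $A_n(w)$ with $d$ descents.
\end{proof}

To pass to arbitrary targets we use the mirror image of the adjunction in \cite[Lemme 3.3]{L1}.

\begin{lem}\label{adj}
For graded bimodules $M$ and $L$, there is a left $R$-linear isomorphism $\Hom(M\theta_s,L)\to\Hom(M,L\theta_s)$ of degree $2$. It sends $f$ to
\[
u\mapsto f(ux_s\otimes1)\otimes1+f(u\otimes1)\otimes x_s.
\]
\end{lem}

\begin{proof}
An $(R,R^s)$-bimodule morphism $M\to L\theta_s$ has a unique expression $u\mapsto g_0(u)\otimes1+g_1(u)\otimes x_s$, with $(R,R^s)$-bimodule morphisms $g_0,g_1:M\to L$. It commutes with $x_s$ on the right if and only if $g_0(u)=g_1(ux_s)$ for all $u$. So it is determined by $g_1$, which is arbitrary. Finally, the maps $g_1$ correspond to the morphisms $f$ by $g_1=f(-\otimes1)$.
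\end{proof}

Applying the lemma $j$ times to the light leaves of $(s_1,\dots,s_n,t_j,\dots,t_1)$ gives a basis of the left module $\Hom(\theta_{\un s},\theta_{\un t})$. The adjunction on the other side gives a basis of the right module in the same way, as in \cite[\S6]{L1}.

\section{Application to the braid morphisms}

Theorem \ref{main} holds for any choice of braid morphisms. It implies that this choice was only a choice of scalars, which is \cite[Proposition 4.3]{L1}.

\begin{cor}
In the notation of \S\ref{braid}, the morphisms $X\to X'$ of degree zero form a space of dimension one.
\end{cor}

\begin{proof}
By Lemma \ref{adj}, this space is the part of degree $-2m$ of $\Hom(\theta_{\un s},R)$, where $\un s=(s_1,\dots,s_{2m})$ alternates between $s$ and $r$. By Theorem \ref{main}, it suffices to show that one light leaf has $m$ descents and that all the others have fewer.

A light leaf corresponds to a sequence $1=y_0,y_1,\dots,y_{2m}=1$ with $y_i\in\{y_{i-1},y_{i-1}s_i\}$. Step $i$ is a descent when $y_{i-1}s_i<y_{i-1}$. Exactly one such sequence visits the longest element of $\langle s,r\rangle$. It goes up $m$ times and then down $m$ times, so it has $m$ descents.

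Take any other sequence, with $d$ descents. For $1\le i\le 2m$ put $h_i=\min(\ell(y_i),\ell(y_is_i))$, so that $h_1=h_{2m}=0$. Note that $h_{i+1}=\min(\ell(y_i),\ell(y_is_{i+1}))$. If step $i+1$ is a descent, then $y_is_i>y_i$, because only the longest element is shortened by both $s$ and $r$. In that case $h_{i+1}=h_i-1$. Otherwise $h_{i+1}=\ell(y_i)\le h_i+1$. The first step is not a descent, so summing gives $0\le(2m-1-d)-d$. Hence $d<m$.
\end{proof}

\end{document}
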